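\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Exam}[Def]{Example}
\newtheorem{Thm}[Def]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\Amp}{\mathrm{Amp}}
\title[Intersection Numbers of Three Line Bundles]{On Newton--Okounkov Bodies and the Intersection Numbers of Three Line Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that the Newton--Okounkov bodies of two ample line bundles can be turned into two explicit simplices by a process which preserves the volumes of all other Newton--Okounkov bodies and does not increase their mixed volumes. This reduces a large class of extremal problems for the intersection numbers of three nef line bundles to problems about a single convex body. Solving one of them, we find a sharp inequality involving a logarithm. Consequently, in every dimension at least four the intersection numbers of three nef line bundles cannot be described by finitely many polynomial inequalities. We also give three ample line bundles whose intersection numbers are not the mixed volumes of any three convex bodies.
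\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be an irreducible projective variety of dimension $d\ge 2$. After the choice of a flag $Y_\bullet$, the construction of Lazarsfeld--Musta\c{t}\u{a} \cite{LM09} and Kaveh--Khovanskii \cite{KK12} attaches to every ample line bundle $L$ on $X$ a convex body $\Delta_{Y_\bullet}(L)\subseteq\R^d$ of volume $L^d/d!$. Wilms \cite{Wil22} proved that for two ample line bundles the flag can be chosen such that $\Delta_{Y_\bullet}$ is additive on the cone spanned by them. Their intersection numbers are then mixed volumes, and by a theorem of Shephard \cite{She60} the only relations between these are the Khovanskii--Teissier inequalities.

New inequalities can therefore only appear for three or more line bundles. This raises two questions. Which inequalities between the intersection numbers of three line bundles come from convex geometry? Is there still a finite list of inequalities which implies all others? We will prove a transfer principle for a large class of inequalities and show that it fails for general ones. We will then use it to answer the second question in the negative for $d\ge4$. The following simplices, which go back to \cite{She60}, play the central role.

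\begin{Def}
For $b\in\R_{\ge0}^d$ we write $\Sigma(b)=\conv(0,b_1e_1,\dots,b_de_d)$, and we put $\Sigma=\Sigma(1,\dots,1)$. The \emph{Shephard simplex} of a pair $(M,N)$ of ample $\Q$-line bundles on $X$ is the simplex $\Sigma(b)$ with
$$b_k=\frac{M^{d-k}\cdot N^k}{M^{d-k+1}\cdot N^{k-1}},\qquad 1\le k\le d.$$
\end{Def}

The Khovanskii--Teissier inequalities say that $b_1\ge\dots\ge b_d$. Throughout, varieties are defined over a fixed algebraically closed field of arbitrary characteristic. We write line bundles additively, and $\Amp(X)_\Q$ is the set of numerical classes of ample $\Q$-line bundles. A convex body is a non-empty compact convex set, possibly without interior points. The mixed volume is normalized by $V(K,\dots,K)=\vol(K)$, and exponents indicate repeated arguments. Our main result is the following.

\begin{Thm}\label{thm_main}
Let $M$ and $N$ be ample $\Q$-line bundles on $X$ with Shephard simplex $\Sigma(b)$. One can attach to every $L\in\Amp(X)_\Q$ a convex body $\Delta(L)$ with $0\in\Delta(L)\subseteq\R^d_{\ge0}$, such that the following holds.
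\begin{enumerate}[(i)]
\item We have $\Delta(L)+\Delta(L')\subseteq\Delta(L+L')$ and $\Delta(\lambda L)=\lambda\Delta(L)$ for $\lambda\in\Q_{>0}$.
\item We have $\Delta(\lambda M+\mu N)=\lambda\Sigma+\mu\Sigma(b)$ for all $\lambda,\mu\in\Q_{\ge0}$ which are not both zero.
\item For all $L_1,\dots,L_d\in\Amp(X)_\Q$ we have
$$d!\,(M^d)\cdot V(\Delta(L_1),\dots,\Delta(L_d))\le L_1\cdot\ldots\cdot L_d,$$
with equality if $L_1=\dots=L_d$, or if all $L_i$ lie in the cone spanned by $M$ and $N$.
\end{enumerate}
\end{Thm}

The point is assertion (ii). In the theorem of Wilms, the shape of $\Delta_{Y_\bullet}(N)$ depends on the geometry of all members of the flag, and it is unknown in general. In Theorem \ref{thm_main} the bodies of $M$ and $N$ depend only on their intersection numbers. For the proof we start with the Newton--Okounkov bodies of a flag cut out by a multiple of $M$. We apply to all of them the same sequence of Blaschke shakings and pass to a limit. The directions are chosen such that the body of $M$ never moves, while the body of $N$ acquires the vertices of $\Sigma(b)$ one after another.

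\begin{Exam}
For ample $L$ put $\ell=(L\cdot M^{d-1})/M^d$ and $\ell'=(L\cdot N^{d-1})/N^d$. By (iii) and Lemma \ref{lem_simplices} below, $\Delta(L)$ is contained in $\ell\Sigma$ and in $\ell'\Sigma(b)$. Hence,
$$L^d\le d!\,(M^d)\cdot\vol\big(\ell\Sigma\cap\ell'\Sigma(b)\big).$$
Forgetting one of the two simplices gives the Khovanskii--Teissier bound for $(L,M)$ or for $(L,N)$.
\end{Exam}

Let us mention the closest earlier work. Anderson--K\"uronya--Lozovanu \cite{AKL14} showed that a single ample line bundle has a simplex among its Newton--Okounkov bodies. Shephard \cite{She60} showed that two simplices realize the mixed volumes of any two convex bodies, and Huh \cite{Huh12} used this to realize intersection numbers of two line bundles. These results do not compare the simplices with a third body. That repeated shakings turn a single body into a simplex is classical, see Campi--Colesanti--Gronchi \cite{CCG01}. In \cite{Wil25}, Wilms expressed any single intersection number as a mixed volume of Newton--Okounkov bodies, with a flag adapted to this number.

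To state the transfer principle, we collect the numbers attached to three nef $\R$-line bundles, respectively to three convex bodies in $\R^d$, in the arrays
$$p(L,M,N)=\big(L^i\cdot M^j\cdot N^k\big)_{ijk},\qquad q(K_1,K_2,K_3)=\big(d!\,V(K_1^i,K_2^j,K_3^k)\big)_{ijk},$$
where $i+j+k=d$. Let $\mathcal P_d$ be the closure of the set of all arrays $p(L,M,N)$ on all irreducible projective varieties of dimension $d$. In the language of \cite{Huh26}, this is the cone of volume polynomials of degree $d$ in three variables. We call $b\in\R^d$ \emph{ordered} if $b_1\ge\dots\ge b_d\ge0$.

\begin{Cor}\label{cor_transfer}
For every $p\in\mathcal P_d$ with $p_{0d0}=1$ there are an ordered $b$ and a convex body $K$ with $0\in K\subseteq\R_{\ge0}^d$, such that $q=q(K,\Sigma,\Sigma(b))$ lies in $\mathcal P_d$ and satisfies
$$q_{ijk}\le p_{ijk}\quad\text{for all }i,j,k,\qquad q_{ijk}=p_{ijk}\quad\text{for }i\in\{0,d\}.$$
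In particular, let $\Phi$ be a continuous function of the entries $p_{ijk}$ with $i<d$, which is non-decreasing in those with $i>0$. Then the inequality $p_{d00}\le\Phi(p)$ holds for all nef $L,M,N$ with $M^d=1$ if and only if it holds for all arrays $q(K,\Sigma,\Sigma(b))$ as above.
\end{Cor}

Examples of such inequalities are \cite[Corollary 1.6]{Wil22} and the reverse Khovanskii--Teissier inequalities for three line bundles of Lehmann--Xiao \cite{LX17} and Jiang--Li \cite{JL23}. The corollary says that the optimal bound of this type is always the value of a variational problem for one convex body.

One may hope for a convex model which reproduces all entries of $p$. For four line bundles this is known to be impossible already on surfaces, see \cite[Section 2]{Huh26}. The next theorem shows that it is impossible for three.

\begin{Thm}\label{thm_limit}
For every $d\ge3$ there are ample line bundles $L,M,N$ on a blow-up of $\mathbb P^1\times\mathbb P^{d-1}$ in $d$ points, such that $p(L,M,N)\neq q(K_1,K_2,K_3)$ for all convex bodies $K_1,K_2,K_3\subseteq\R^d$.
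\end{Thm}

Thus, no flag on any birational model makes the Newton--Okounkov bodies additive on the cone spanned by $L$, $M$ and $N$. The inequality in Theorem \ref{thm_main}(iii) cannot be improved to an equality either.

As the main application, we solve one of the variational problems in Corollary \ref{cor_transfer}. For $0<a\le\frac12$ we put
\begin{align}\label{equ_psi}
\Psi(a)=\tfrac59-\tfrac83a^2+\tfrac29(2-5a^2)\sqrt{1-a^2}+\tfrac23a^4\log\frac{1+\sqrt{1-a^2}}{a}+\gamma a^4,
\end{align}
where $\gamma\approx2.85$ is the constant defined in (\ref{equ_gamma}).

\begin{Thm}\label{thm_inequality}
Let $L,M,N$ be nef $\R$-line bundles on an irreducible projective fourfold with
\begin{align}\label{equ_conditions}
L\cdot M^3=M^4=1,\qquad M^3\cdot N=M^2\cdot N^2=M\cdot N^3=2,\qquad N^4=0.
\end{align}
Then for all $0<a\le\frac12$ we have
$$L^4\le 2a^2\,(L^2\cdot N^2)+\Psi(a).$$
The same inequality holds for every point of $\mathcal P_4$ satisfying (\ref{equ_conditions}), and for every $a$ there is such a point for which it is an equality.
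\end{Thm}

Recall that a set is semialgebraic if it is defined by a finite Boolean combination of polynomial inequalities with real coefficients. The logarithm in (\ref{equ_psi}) has the following consequence.

\begin{Cor}\label{cor_semialgebraic}
For every $d\ge4$ the cone $\mathcal P_d$ is not semialgebraic. The same holds for the analogous cone of any number $n\ge3$ of nef line bundles.
\end{Cor}

The number three is optimal by Shephard's theorem. For surfaces the cones are semialgebraic for every $n$, see \cite{Huh26}. Our argument does not decide whether $\mathcal P_3$ is semialgebraic.

Br\"and\'en--Huh \cite{BH20} found that the Lorentzian property, which encodes the Hodge index theorem, does not characterize volume polynomials in three variables. Further polynomial inequalities have recently been obtained by Huh--Micha{\l}ek--Wang--Xiao \cite{HMWX26}. By Corollary \ref{cor_semialgebraic}, no finite extension of this list is complete. For mixed volumes of $n\ge3$ convex bodies in dimension $d\ge3$, the failure of semialgebraicity is a recent theorem of Folkerts \cite{Fol26}. He also detects it by a logarithm, which in his case occurs in an asymptotic estimate for three planar bodies in $\R^3$. His theorem does not imply Corollary \ref{cor_semialgebraic}, since by Theorem \ref{thm_limit} it concerns a strictly smaller cone.

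\section{Newton--Okounkov Bodies and Mixed Volumes}\label{sec_okounkov}
This section contains the facts about Newton--Okounkov bodies and mixed volumes which we need. Our references are \cite{LM09}, \cite[Section 2]{Wil22} and \cite[Chapter 5]{Sch14}.

Let $Y_\bullet\colon X=Y_0\supsetneq Y_1\supsetneq\dots\supsetneq Y_d=\{o\}$ be an admissible flag, that is, all $Y_i$ are irreducible subvarieties which are smooth at $o$. Choose local parameters $z_1,\dots,z_d$ at $o$, such that $Y_i$ is locally given by $z_1=\dots=z_i=0$. For a non-zero section $s$ of a line bundle, let $\nu(s)\in\mathbb Z^d_{\ge0}$ be the lexicographically smallest exponent in its Taylor series at $o$ with respect to a local trivialization. The Newton--Okounkov body $\Delta_{Y_\bullet}(L)$ of an ample line bundle $L$ is the closed convex hull of the points $\nu(s)/m$ with $m\ge1$ and $0\ne s\in H^0(X,mL)$.

It depends only on the numerical class of $L$ and is homogeneous in $L$, so that it is defined on $\Amp(X)_\Q$. Moreover,
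\begin{align}\label{equ_basic}
d!\,\vol(\Delta_{Y_\bullet}(L))=L^d,\qquad \Delta_{Y_\bullet}(L)+\Delta_{Y_\bullet}(L')\subseteq\Delta_{Y_\bullet}(L+L').
\end{align}
By Serre vanishing, every section of a sufficiently large multiple of $L|_{Y_i}$ extends to $X$. Therefore $0\in\Delta_{Y_\bullet}(L)$ and
\begin{align}\label{equ_face}
\{0\}^i\times\Delta_{Y_{i,\bullet}}(L|_{Y_i})\subseteq\Delta_{Y_\bullet}(L),
\end{align}
where $Y_{i,\bullet}$ is the induced flag on $Y_i$.

For $L_2=\dots=L_d$ the following lemma is contained in \cite[Lemma 6.1]{Wil22}. The general case follows from Bernstein's theorem by a standard degeneration argument, which we include.

\begin{Lem}\label{lem_mixed}
For every admissible flag and all $L_1,\dots,L_d\in\Amp(X)_\Q$ we have
$$d!\,V(\Delta_{Y_\bullet}(L_1),\dots,\Delta_{Y_\bullet}(L_d))\le L_1\cdot\ldots\cdot L_d.$$
\end{Lem}
\begin{proof}
By homogeneity and continuity of mixed volumes, it suffices to show
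$$n:=d!\,V(\conv(A_1),\dots,\conv(A_d))\le L_1\cdot\ldots\cdot L_d$$
for very ample line bundles $L_i$ and the finite sets $A_i=\nu(H^0(X,L_i)\setminus\{0\})$. For $\alpha\in A_i$ choose a section $s_{i,\alpha}$ of $L_i$ with $\nu(s_{i,\alpha})=\alpha$. Let $m$ be an integer which exceeds the coordinate sum of every $\alpha\in\bigcup_i A_i$, and put $w=(m^{d-1},\dots,m,1)$. For each such $\alpha$ and every lexicographically larger $\alpha'\in\mathbb Z^d_{\ge0}$ we have $\langle w,\alpha'\rangle>\langle w,\alpha\rangle$.

Choose an affine neighbourhood $U$ of $o$ and trivializations of the $L_i$ on $U$, such that $z\colon U\to\mathbb A^d$ is \'etale with $z^{-1}(0)=\{o\}$. We consider
$$W=\{(x,y,\tau)\in U\times\mathbb A^d\times\mathbb A^1\mid z_j(x)=\tau^{w_j}y_j\text{ for all }j\}.$$
It is \'etale over $\mathbb A^d\times\mathbb A^1$. Its fibre over $\tau=0$ is $\mathbb A^d$, and its other fibres are isomorphic to $U$. By the choice of $w$, the function $\tau^{-\langle w,\alpha\rangle}s_{i,\alpha}$ is regular on $W$, and its restriction to $\tau=0$ is a non-zero multiple of $y^\alpha$. Put
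$$f_i=\sum_{\alpha\in A_i}c_{i,\alpha}\,\tau^{-\langle w,\alpha\rangle}s_{i,\alpha}$$
with general constants $c_{i,\alpha}$. By Bernstein's theorem \cite{Ber75}, see also \cite[Section 5.5]{Ful93}, the $f_i$ have exactly $n$ common zeros in the torus of the fibre $\tau=0$. We count zeros with multiplicities, so that this holds in every characteristic.

Let $Z$ be the open subscheme of $\{f_1=\dots=f_d=0\}$ on which $\tau$ is quasi-finite. At a closed point of $Z$ over $\tau_0$, the functions $f_1,\dots,f_d,\tau-\tau_0$ form a system of parameters in a regular local ring. Hence, $Z$ is flat over $\mathbb A^1$. By Zariski's main theorem, $Z$ is open and dense in a finite flat $\mathbb A^1$-scheme, so its general fibre has length at least $n$. For general $\tau$ we thus obtain sections of $L_1,\dots,L_d$ with at least $n$ isolated common zeros in $U$. As the $L_i$ are globally generated, the other components of the common zero locus contribute non-negatively to $L_1\cdot\ldots\cdot L_d$, see \cite[Section 12.2]{Ful98}. This proves the lemma.
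\end{proof}

We also need two well-known formulas for simplices.

\begin{Lem}\label{lem_simplices}
\begin{enumerate}[(i)]
\item Let $b\in\R_{>0}^d$ and let $K\subseteq\R^d$ be a convex body. Put $z_i=\min_{y\in K}y_i$, and let $c\ge0$ be minimal with $K\subseteq z+c\Sigma(b)$. Then $d!\,V(K,\Sigma(b)^{d-1})=b_1\cdots b_d\cdot c$.
\item If $b$ is ordered, then $d!\,V(\Sigma^{d-k},\Sigma(b)^k)=b_1\cdots b_k$.
\end{enumerate}
\end{Lem}
\begin{proof}
The mixed volume in (i) depends only on the values of the support function of $K$ at the outer facet normals of $\Sigma(b)$. These values are the same for $K$ and for $z+c\Sigma(b)$.

In (ii) we may assume $k\ge1$ and, by continuity, $b_d>0$. Monotonicity, applied to the segments $[0,b_ie_i]\subseteq\Sigma(b)$ for $i\le k$ and $[0,e_i]\subseteq\Sigma$ for $i>k$, gives the lower bound. The upper bound follows since $\Sigma(b_1,\dots,b_k,b_k,\dots,b_k)$ contains both $\Sigma(b)$ and $b_k\Sigma$.
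\end{proof}

\section{Shaking Newton--Okounkov Bodies}
We now prove Theorem \ref{thm_main}. Let $v\in\R^d$ be a vector with $v_j=1$, and let $\pi(y)=y-y_jv$ be the projection along $v$ to the hyperplane $\{y_j=0\}$. For a convex body $K$ and $x\in\pi(K)$ we write $\ell_K(x)$ for the length of the interval $\{s\in\R\mid x+sv\in K\}$. The \emph{shaking} of $K$ is
$$\sigma(K)=\{x+sv\mid x\in\pi(K),\ 0\le s\le\ell_K(x)\}.$$
It is a convex body, because $\ell_K$ is concave and upper semicontinuous.

\begin{Lem}\label{lem_shaking}
\begin{enumerate}[(i)]
\item The map $\sigma$ preserves inclusions, commutes with positive scalars, and satisfies $\sigma(K)+\sigma(K')\subseteq\sigma(K+K')$.
\item We have $\pi(K)\subseteq\sigma(K)$. If $\pi(K)\subseteq K\subseteq\{y_j\ge0\}$, then $\sigma(K)=K$.
\item If $E\subseteq\R^d$ is a linear subspace containing $v$, then $K\cap E$ and $\sigma(K)\cap E$ have the same volume in $E$.
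\item We have $V(\sigma(K_1),\dots,\sigma(K_d))\le V(K_1,\dots,K_d)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Parts (i) and (ii) follow from the definition, and (iii) from Fubini's theorem. For (iv) we consider the bodies
$$K(\theta)=\{x+((1-\theta)s-\theta s')v\mid x\in\pi(K),\ x+sv\in K,\ x+s'v\in K\}$$
for $0\le\theta\le1$. They form a shadow system in direction $v$. By Shephard's theorem on shadow systems \cite{She64}, see also \cite[Section 10.4]{Sch14}, the function $V(K_1(\theta),\dots,K_d(\theta))$ is convex in $\theta$. We have $K(0)=K$, and $K(1)$ is the image of $K$ under the linear reflection $x+sv\mapsto x-sv$. Therefore,
$$V(K_1(\tfrac12),\dots,K_d(\tfrac12))\le V(K_1,\dots,K_d).$$
The body $K(\frac12)$ is given by $|s|\le\ell_K(x)/2$. For $\lambda_i\ge0$, the sums $\sum_i\lambda_iK_i(\frac12)$ and $\sum_i\lambda_i\sigma(K_i)$ thus have the same projection and the same chord lengths, and hence the same volume. So the $K_i(\frac12)$ and the $\sigma(K_i)$ have the same mixed volume.
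\end{proof}

If Theorem \ref{thm_main} holds for $(mM,N)$ with a map $\Delta$, then it holds for $(M,N)$ with the map $m\Delta$. We may therefore assume that $M$ is very ample. We identify $\R^k$ with the span of $e_1,\dots,e_k$, and we consider the following conditions on a map $\Delta$ from $\Amp(X)_\Q$ to the convex bodies in $\R^d$.
\begin{itemize}
\item[(A)] We have $0\in\Delta(L)\subseteq\R^d_{\ge0}$ for all $L$, assertion (i) of the theorem holds, and $\Delta(M)=\Sigma$.
\item[(B)] The inequality in assertion (iii) of the theorem holds, and it is an equality if $L_1=\dots=L_d$.
\item[(C$_k$)] The volume of $\Delta(N)\cap\R^i$ in $\R^i$ is at least $b_1\cdots b_i/i!$ for all $k\le i\le d$.
\end{itemize}
For $1\le k\le d$ and $0<t\le b_k$, let $\mathcal S_k(t)$ be the set of all maps satisfying (A), (B), (C$_k$) and
$$\Sigma(b_1,\dots,b_{k-1},t,0,\dots,0)\subseteq\Delta(N).$$
We will show by induction on $k$ that $\mathcal S_k(b_k)$ is not empty.

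For $k=1$ we use Newton--Okounkov bodies. By Bertini's theorem there is an admissible flag $Y_\bullet$, such that for $i\le d-1$ the variety $Y_i$ is cut out in $Y_{i-1}$ by a section $s_i\in H^0(X,M)$, see \cite[Section 4]{Wil22}. We have $\nu(s_i)=e_i$, and (\ref{equ_face}) applied to the curve $Y_{d-1}$ gives $(M^d)e_d\in\Delta_{Y_\bullet}(M)$. A comparison of volumes shows $\Delta_{Y_\bullet}(M)=\Sigma(1,\dots,1,M^d)$, as in \cite{AKL14}. Let $\Delta(L)$ be the image of $\Delta_{Y_\bullet}(L)$ under
$$(y_1,\dots,y_d)\mapsto(y_d/M^d,y_{d-1},\dots,y_1).$$
Conditions (A) and (B) follow from (\ref{equ_basic}) and Lemma \ref{lem_mixed}. By (\ref{equ_face}), the volume of $\Delta(N)\cap\R^i$ is at least $(M^{d-i}\cdot N^i)/(i!\,M^d)=b_1\cdots b_i/i!$. This is (C$_1$), and for $i=1$ it shows $b_1e_1\in\Delta(N)$. Hence, $\Delta\in\mathcal S_1(b_1)$.

The induction step rests on the following lemma.

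\begin{Lem}\label{lem_step}
Let $2\le k\le d$ and $0<t\le b_k$, and put $t'=(t^{k-1}b_k)^{1/k}$. If $\mathcal S_k(t)$ is not empty, then $\mathcal S_k(t')$ is not empty.
\end{Lem}
\begin{proof}
For $j<k$ let $\sigma_j$ and $\pi_j$ be the shaking and the projection defined by the hyperplane $\{y_j=0\}$ and the vector
$$v_j=e_j-\frac{t}{b_j}e_k.$$
The map $\pi_j$ sends $\R^d_{\ge0}$ to itself. For $K\subseteq\R^d_{\ge0}$, every point of $\sigma_j(K)$ lies on the segment between some $y\in K$ and $\pi_j(y)$, so that $\sigma_j(K)\subseteq\R^d_{\ge0}$. Since $t\le b_k\le b_j$, the map $\pi_j$ does not increase the coordinate sum on $\R^d_{\ge0}$. Thus $\pi_j(\Sigma)\subseteq\Sigma$, which gives $\sigma_j(\Sigma)=\Sigma$. Together with Lemma \ref{lem_shaking}, this shows that composition with $\sigma_j$ preserves (A), (B) and (C$_k$).

Let $\Delta\in\mathcal S_k(t)$ and $\Delta'=\sigma_{k-1}\circ\dots\circ\sigma_1\circ\Delta$. The linear form
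$$\lambda(y)=y_k+t\sum_{j<k}\frac{y_j}{b_j}$$
on $\R^k$ is invariant under all $\pi_j$. Hence, the simplex
$$T=\{y\in\R^k_{\ge0}\mid\lambda(y)\le t\}=\Sigma(b_1,\dots,b_{k-1},t,0,\dots,0)$$
is fixed by all $\sigma_j$, and we get $T\subseteq\Delta'(N)$.

It remains to show $t'e_k\in\Delta'(N)$. The simplex $\{y\in\R^k_{\ge0}\mid\lambda(y)\le t'\}$ has volume
$$\Big(\frac{t'}{t}\Big)^k\cdot\frac{b_1\cdots b_{k-1}t}{k!}=\frac{b_1\cdots b_k}{k!}.$$
By (C$_k$), the compact set $\Delta(N)\cap\R^k$ must therefore contain a point $y$ with $\lambda(y)\ge t'$. By Lemma \ref{lem_shaking}(ii), the body $\Delta'(N)$ contains
$$\pi_{k-1}\circ\dots\circ\pi_1(y)=\lambda(y)e_k.$$
As it also contains $0$, it contains $t'e_k$. So $\Delta'\in\mathcal S_k(t')$.
\end{proof}

Now let $k\ge2$ and $\Delta\in\mathcal S_{k-1}(b_{k-1})$. Choose a rational number $0<t_0\le b_k$ such that $N-t_0M$ is ample. Then (A) gives $t_0\Sigma\subseteq\Delta(N)$, so that $\Delta\in\mathcal S_k(t_0)$. Iterating Lemma \ref{lem_step}, we obtain maps $\Delta_n\in\mathcal S_k(t_n)$ with $t_n\to b_k$.

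If $cM-L$ is ample, then (A) gives $\Delta_n(L)\subseteq c\Sigma$ for all $n$. Since $\Amp(X)_\Q$ is countable, Blaschke's selection theorem and a diagonal argument yield a subsequence along which $\Delta_n(L)$ converges in the Hausdorff metric for every $L$. Conditions (A) and (B) pass to the limit by continuity. So does (C$_k$), because the volume of $K\cap\R^i$ is upper semicontinuous in $K$. Hence, the limit lies in $\mathcal S_k(b_k)$. This completes the induction.

Finally, take $\Delta\in\mathcal S_d(b_d)$. Then $\Delta(M)=\Sigma$ and $\Sigma(b)\subseteq\Delta(N)$, which implies
$$\lambda\Sigma+\mu\Sigma(b)\subseteq\Delta(\lambda M+\mu N).$$
By Lemma \ref{lem_simplices}(ii) and by (B), both sides have the positive volume $(\lambda M+\mu N)^d/(d!\,M^d)$. Thus they are equal, which is assertion (ii). The remaining equality in (iii) follows from Lemma \ref{lem_simplices}(ii) by multilinearity. This proves Theorem \ref{thm_main}.

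\section{A Transfer Principle for Three Line Bundles}
Here we derive Corollary \ref{cor_transfer}. Three rational polytopes in $\R^d$ define three nef $\Q$-line bundles on a common projective toric variety, whose intersection numbers are $d!$ times the mixed volumes \cite[Section 5.4]{Ful93}. By approximation we obtain
\begin{align}\label{equ_toric}
q(K_1,K_2,K_3)\in\mathcal P_d
\end{align}
for all convex bodies $K_1,K_2,K_3\subseteq\R^d$.

Let $p\in\mathcal P_d$ with $p_{0d0}=1$. Since nef classes are limits of ample rational classes, $p$ is the limit of arrays $p(L_n,M_n,N_n)$ of ample $\Q$-line bundles on varieties $X_n$. Let $\Sigma(b^{(n)})$ be the Shephard simplex of $(M_n,N_n)$, and let $K_n$ be the body attached to $L_n$ by Theorem \ref{thm_main}. Then
$$(M_n^d)\cdot q(K_n,\Sigma,\Sigma(b^{(n)}))\le p(L_n,M_n,N_n)$$
holds entrywise, with equality for $i\in\{0,d\}$. The vectors $b^{(n)}$ are ordered and their first entries converge, so they are bounded. By Lemma \ref{lem_simplices}(i) we have
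\begin{align}\label{equ_bounded}
K_n\subseteq\frac{L_n\cdot M_n^{d-1}}{M_n^d}\,\Sigma,
\end{align}
so the $K_n$ are bounded as well. The limits $K$ and $b$ along a convergent subsequence have the required properties.

For the second assertion, assume first that the inequality holds for all arrays $q(K,\Sigma,\Sigma(b))$. With $p$ and $q$ as in the first assertion we get
$$p_{d00}=q_{d00}\le\Phi(q)\le\Phi(p).$$
Conversely, by (\ref{equ_toric}) every array $q(K,\Sigma,\Sigma(b))$ is a limit of arrays $p(L,M,N)$, and after rescaling $M$ we can assume $M^d=1$. So the other implication follows from the continuity of $\Phi$.

\section{The Limits of the Transfer}
We turn to Theorem \ref{thm_limit}. On $\mathbb P^1\times\mathbb P^{d-1}$, any $d$ general divisors of bidegree $(1,1)$ meet transversally in $d$ points. Let $X$ be the blow-up of these points and $E$ the sum of the exceptional divisors. We write $A$ and $B$ for the pullbacks of the two hyperplane classes and put $C=A+B-E$. All three classes are base point free, and
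$$(xA+yB+zC)^d=d\cdot f(x,y,z),\qquad f(x,y,z)=(x+z)(y+z)^{d-1}-z^d.$$

We first show that $p(A,B,C)$ is not an array of mixed volumes. Otherwise, after a dilation there are convex bodies with
$$\vol(xK_1+yK_2+zK_3)=f(x,y,z)$$
for all $x,y,z\ge0$. By the positivity criterion for mixed volumes \cite[Theorem 5.1.8]{Sch14}, the dimension of $K_i$ is the degree of $f$ in the $i$-th variable, see also \cite[Lemma 2.2]{Fol26}. So $K_1$ is a segment, while $K_2$ and $K_3$ have dimension $d-1$. As $f(1,1,0)>0$, translations and a volume preserving linear map allow us to assume $K_1=[0,e_d]$ and $K_2\subseteq\R^{d-1}$.

Let $Q$ be the orthogonal projection of $K_3$ to $\R^{d-1}$. Comparing the coefficients of $x$, we find that $yK_2+zQ$ has volume $(y+z)^{d-1}$ in $\R^{d-1}$. By the equality case of the Brunn--Minkowski inequality, $Q$ is a translate of $K_2$. Since $\dim K_3=d-1$, we can translate $K_3$ such that it is the graph over $K_2$ of a linear function $\psi\colon\R^{d-1}\to\R$. The linear map
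$$\R^{d-1}\times\R\to\R^{d-1}\times\R,\qquad(u,s)\mapsto(u,\psi(u)-s)$$
preserves volumes and exchanges $K_2$ and $K_3$. Therefore $f(0,y,z)$ is symmetric in $y$ and $z$. But the coefficient of $y^{d-1}z$ is $1$, and that of $yz^{d-1}$ is $d-1$. This is a contradiction for $d\ge3$.

The arrays of mixed volumes form a closed cone, by Shephard's compactness theorem \cite[Theorem 1]{She60}, see also \cite[Section 2]{Fol26}. If $H$ is ample and $m$ is large, the ample line bundles $L=mA+H$, $M=mB+H$ and $N=mC+H$ thus have the property claimed in Theorem \ref{thm_limit}.

\section{A Transcendental Inequality of Intersection Numbers}
It remains to prove Theorem \ref{thm_inequality} and Corollary \ref{cor_semialgebraic}. The conditions on $M$ and $N$ in (\ref{equ_conditions}) correspond to $b=(2,1,1,0)$. We write $S=\Sigma(2,1,1,0)$ and $\Sigma'=\Sigma(1,1,1,0)$, and we regard both also as simplices in $\R^3$. For $s,c\ge0$ let $\varphi(s,c)$ be six times the volume of $s\Sigma'\cap cS$ in $\R^3$. Then
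\begin{align}\label{equ_phi}
\varphi(s,c)=\begin{cases}
2c^3&\text{if }c\le s/2,\\
2c^3-(2c-s)^3&\text{if }s/2\le c\le s,\\
s^3&\text{if }c\ge s.
\end{cases}
\end{align}
In the first and the last case one simplex contains the other. In the middle case, the plane $y_1+y_2+y_3=s$ cuts off the vertex $2ce_1$ of $cS$. It cuts the three edges at this vertex at the fractions $\frac{2c-s}{2c}$, $\frac{2c-s}{c}$ and $\frac{2c-s}{c}$ of their lengths, which gives the formula.

Let $\theta_0\approx0.689$ be the unique positive root of $4\theta^3+12\theta^2-7$, and put $\kappa=(1-\theta_0^2)^{-1/2}$, so that $1<\kappa<2$. We fix $0<a\le\frac12$, and for $s\ge a$ we define
$$r(s)=\sqrt{s^2-a^2},\qquad c_a(s)=\frac{2s+r(s)}{3},\qquad h_a(s)=\frac{5s^3-12a^2s+4r(s)^3}{9}.$$

\begin{Lem}\label{lem_pointwise}
The maximum of $\varphi(s,c)-2a^2c$ over $c\ge0$ is $0$ if $s\le\kappa a$. If $s\ge\kappa a$, it is $h_a(s)$, and it is attained at $c=c_a(s)$.
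\end{Lem}
\begin{proof}
In the three cases of (\ref{equ_phi}), the derivative $\partial\varphi/\partial c$ equals $6c^2$, $6(s-c)(3c-s)$ and $0$. It increases from $0$ to $2s^2$ on $[0,2s/3]$ and then decreases to $0$. For $s\le a$, the maximum is therefore attained at $c=0$. For $s>a$, it is attained at $c=0$ or at the larger solution of $6(s-c)(3c-s)=2a^2$, which is $c_a(s)$.

We abbreviate $r=r(s)$. Using $2c_a(s)-s=(s+2r)/3$ and $a^2=s^2-r^2$, we compute
\begin{align*}
\varphi(s,c_a(s))-2a^2c_a(s)&=\frac{5s^3+6s^2r-2r^3}{9}-\frac{2(s^2-r^2)(2s+r)}{3}\\
&=\frac{4r^3+12sr^2-7s^3}{9}=h_a(s).
\end{align*}
This is non-negative if and only if $r/s\ge\theta_0$, that is, if and only if $s\ge\kappa a$.
\end{proof}

A primitive of $4h_a$ is
$$G_a(s)=\tfrac59s^4-\tfrac83a^2s^2+\tfrac29s(2s^2-5a^2)r(s)+\tfrac23a^4\log\frac{s+r(s)}{a}.$$
This expression is homogeneous of degree four in $(a,s)$. Hence,
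\begin{align}\label{equ_gamma}
\gamma=-a^{-4}G_a(\kappa a)
\end{align}
does not depend on $a$. With this constant in (\ref{equ_psi}) we have
\begin{align}\label{equ_integral}
\Psi(a)=4\int_{\kappa a}^1h_a(s)\,ds.
\end{align}

Next, we express the two relevant mixed volumes by slices. Let $K\subseteq\Sigma\subseteq\R^4$ be a convex body. For $0\le s\le1$ we put
$$K_s=\{y\in\R^3\mid(y,1-s)\in K\}\subseteq s\Sigma'.$$
If $K_s$ is not empty, let $z(s)$ and $c(s)$ be as in Lemma \ref{lem_simplices}(i), applied to $K_s$ and $S$ in $\R^3$. Otherwise we put $c(s)=0$. Since $z(s)\in\R^3_{\ge0}$, the translate $K_s-z(s)$ lies in $s\Sigma'\cap c(s)S$. Thus,
\begin{align}\label{equ_volume-slices}
24\,\vol(K)\le4\int_0^1\varphi(s,c(s))\,ds.
\end{align}
As $S$ is parallel to the slices, we have $\vol(xK+S)=x\int\vol(xK_s+S)\,ds$ for $x>0$, where the integral runs over the non-empty slices. The coefficient of $x^2$ gives $6V(K^2,S^2)=3\int V(K_s,S^2)\,ds$. By Lemma \ref{lem_simplices}(i) we have $6V(K_s,S^2)=2c(s)$, and therefore
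\begin{align}\label{equ_mixed-slices}
24\,V(K^2,S^2)=4\int_0^1c(s)\,ds.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm_inequality}]
Let $p\in\mathcal P_4$ satisfy (\ref{equ_conditions}), and choose $K$ and $b$ by Corollary \ref{cor_transfer}. Lemma \ref{lem_simplices} shows $b=(2,1,1,0)$ and $K\subseteq\Sigma$. By (\ref{equ_volume-slices}), (\ref{equ_mixed-slices}), Lemma \ref{lem_pointwise} and (\ref{equ_integral}) we obtain
\begin{align*}
p_{400}-2a^2p_{202}&\le24\,\vol(K)-2a^2\cdot24\,V(K^2,S^2)\\
&\le4\int_0^1\big(\varphi(s,c(s))-2a^2c(s)\big)\,ds\le\Psi(a).
\end{align*}

For the sharpness we consider
$$K=\big\{y\in\Sigma\ \big|\ y_4\le1-\kappa a,\ \ \tfrac12y_1+y_2+y_3\le c_a(1-y_4)\big\}.$$
The function $c_a$ is concave, so $K$ is a convex body. It contains $0$ and $e_1$, because $c_a(1)\ge\frac23$. By Lemma \ref{lem_simplices}, the array $q=q(K,\Sigma,S)$ satisfies (\ref{equ_conditions}), and it lies in $\mathcal P_4$ by (\ref{equ_toric}).

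The slice $K_s$ is empty for $s<\kappa a$ and equals $s\Sigma'\cap c_a(s)S$ for $s\ge\kappa a$. In the latter case it contains $0$ and $c_a(s)e_2$, as $c_a(s)\le s$. Hence $z(s)=0$ and $c(s)=c_a(s)$. So (\ref{equ_volume-slices}) is an equality, and Lemma \ref{lem_pointwise} gives $q_{400}-2a^2q_{202}=\Psi(a)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_semialgebraic}]
Suppose that $\mathcal P_4$ is semialgebraic. By Theorem \ref{thm_inequality},
$$\Psi(a)=\max\{p_{400}-2a^2p_{202}\mid p\in\mathcal P_4\text{ satisfies (\ref{equ_conditions})}\}.$$
The Tarski--Seidenberg theorem \cite[Chapter 2]{BCR98} implies that $\Psi$ is a semialgebraic function on $(0,\frac12]$. By (\ref{equ_psi}), so is the function $\log((1+\sqrt{1-a^2})/a)$. For $a\to0$ it tends to infinity more slowly than every negative power of $a$. This is impossible, since a semialgebraic function has a Puiseux expansion at $0$.

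To pass to higher dimensions, we show that $\mathcal P_d$ is the closure of the image of $\mathcal P_{d+1}$ under the linear map
$$\delta\colon(p_{ijk})_{i+j+k=d+1}\mapsto(p_{i,j+1,k})_{i+j+k=d}.$$
Both sets are cones, and the arrays of ample $\Q$-line bundles are dense in them. Let $L,M,N$ be such line bundles on a variety $X$, and let $mM$ be very ample.

If $\dim X=d+1$, the restrictions to a general member of $|mM|$ have the array $m\cdot\delta(p(L,M,N))$. This shows $\delta(\mathcal P_{d+1})\subseteq\mathcal P_d$.

If $\dim X=d$, let $\xi$ be the tautological quotient line bundle on $\mathbb P(\mathcal O_X\oplus mM)$. It is nef, and $\xi^{j+1}$ pushes forward to $(mM)^j$. For the pullbacks $L'$ and $N'$ of $L$ and $N$ we thus have $m\cdot\delta(p(L',\xi/m,N'))=p(L,M,N)$. So $\delta(\mathcal P_{d+1})$ is dense in $\mathcal P_d$.

Linear images and closures of semialgebraic sets are semialgebraic. By induction, $\mathcal P_d$ is not semialgebraic for any $d\ge4$. The assertion for $n\ge3$ line bundles follows in the same way, because $\mathcal P_d$ is the closure of a coordinate projection of the corresponding cone.
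\end{proof}

\begin{Rem}
For rational $a$, formula (\ref{equ_integral}) writes $\Psi(a)$ as the sum of an algebraic number and $\frac23a^4\log\alpha$ with an algebraic number $\alpha>1$. By the Hermite--Lindemann theorem, the optimal constant in Theorem \ref{thm_inequality} is then transcendental.
\end{Rem}

\end{document}
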